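\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cI}{\mathcal I}

\begin{document}

\title{\Large Percolation Phenomena at Low and High Density\\ without Disorder or Fine Tuning}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\footnotesize {\bf Abstract:}
Chayes, Lebowitz and Marinov showed that in the 2D disordered $q$--state Potts ferromagnet, at a self--dual point, no union of $q-1$ species percolates. We obtain the same conclusion for the Gibbs state of the ordinary plane rotator, with $q$ equal arcs as the species, at \emph{all} sufficiently low temperatures. More generally, in every 2D $O(N)$ ferromagnet with $N\ge2$ the spins outside a thin equatorial belt fail to percolate, although their density tends to one with the inverse temperature. In a weak external field the belt itself percolates, at a density close to zero. Combined with the recently announced exponential decay of correlations for $N\ge3$, our estimates show that the belt also percolates in the Heisenberg model without a field.}
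\end{quote}

\section{\large Introduction}

This note concerns a question posed by Chayes, Lebowitz and Marinov \cite{CLM}. Is there a ``natural'' ergodic measure on $\{0,1\}^{\Z^d}$, invariant under the lattice symmetries, whose occupied sites fail to percolate at a density close to one, or percolate at a density close to zero? Product measures do neither, while examples made for the purpose are easy to find. What is wanted is a standard model of statistical mechanics, or a single--site projection of one.

The answer given in \cite{CLM} is the 2D Potts ferromagnet with random couplings. The main theorem there states that at a self--dual point each of the $q$ species forms infinitely many circuits around the origin. Hence no union of $q-1$ species percolates, although its density is $1-q^{-1}$. Percolation at low density is obtained by diluting the couplings almost to the percolation threshold. The main theorem has two limitations. The measure is an average over quenched disorder, which its authors expect to be non--Gibbsian, and the couplings must be tuned to a critical point.

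We remove both limitations by passing to continuous spins. For the nearest neighbor plane rotator, with the circle cut into $q$ equal arcs, we prove the full conclusion of that theorem at every temperature below a $q$--dependent threshold. The underlying measure is a mixing Gibbs state and contains no disorder. The result rests on an inequality, valid for all $O(N)$ models, which bounds the connectivity of the spins outside a thin equatorial belt by the spin--spin correlation. The same inequality yields percolation at low density.

Percolation of belts and caps in $O(N)$ models was first studied by Patrascioiu and Seiler \cite{PS1,PS2}; see also \cite{Aiz}. They argued that thin belts should not percolate in the Heisenberg model at low temperature. The idea of comparing clusters in the caps with Wolff clusters \cite{Wolff,Ch,CC} is theirs. However, they used a constrained interaction which forbids large angles between neighbors, so that no path can jump over the belt. For the standard interaction such jumps have positive density, and this is the difficulty to be overcome. Aru, Garban and Sep\'ulveda \cite{AGS} made part of that program rigorous on the cable graph, and conjectured that the set where the scalar Gaussian free field is bounded by a large constant has macroscopic crossings. This Gaussian analogue was proved with a bound of order $\sqrt{\log\log L}$, in a box of side $L$, by Gao, Nolin and Qian \cite{GNQ}, and with a constant bound by Fang and Xu \cite{FX}. Our argument uses no Gaussian approximation and no control of vortices. It is a differential inequality of the Aizenman--Grimmett type \cite{AG}, showing that a small change in the width of the belt outweighs all the jumps.

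In Section 2 we define the models, state two technical propositions, and then state and prove the main results. Section 3 contains some discussion. The two technical propositions are proved in the appendix.

\section{\large Classical $O(N)$ Ferromagnets}

\subsection{\large Background Considerations}

Let $|x|$ be the supremum norm on $\Z^2$. We write $\Lambda_n(x)=\{y:|y-x|\le n\}$ for boxes and $R_n(x)=\{y:|y-x|=n\}$ for \emph{rings}, omitting $x$ when it is the origin. Paths and circuits use nearest neighbor steps; $\ast$--paths and $\ast$--circuits may also use diagonal steps. We freely use the planar duality between the two notions.

Let $G$ be a square torus, or a box $\Lambda_L$ with free boundary conditions. The spins $S_x=(S^1_x,\dots,S^N_x)$ are unit vectors in $\mathbb R^N$, $N\ge2$, and
\begin{equation}
-H=\beta\sum_{\langle x,y\rangle}S_x\cdot S_y+b\sum_xS^N_x,\qquad \beta\ge2,\quad 0\le b\le1 .
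\end{equation}
The Gibbs measure on $G$ is denoted by $\mathbb P$ and its expectation by $\langle\cdot\rangle_G$. A \emph{limit state} is a weak limit point $\mu$ of these measures as $G$ grows; it is called periodic or free accordingly. Limit states are Gibbs states, and the periodic ones are translation invariant. The letter $C$ denotes constants which depend only on $N$.

We quote three results about the models with $b=0$.
\begin{itemize}
\item[(F1)] Every Gibbs state on $\Z^2$ is invariant under simultaneous rotations of the spins \cite{DS}.
\item[(F2)] For $N=2$ there is exactly one translation invariant Gibbs state, and it is extremal among all Gibbs states \cite{BFL}. In particular it is mixing and has all the lattice symmetries.
\item[(F3)] For $N\ge3$ and every $\beta$ there are $A,a>0$ such that $\langle S_x\cdot S_y\rangle_G\le Ae^{-a|x-y|}$ in all boxes with free boundary conditions \cite[Theorem 1.1]{OAI}; see also \cite{DHY}.
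\end{itemize}
The last of these is from a recent preprint. It is used only in case (ii) of Theorem \ref{both}.

We write
\[
S_x=(\sigma_x\sin\rho_x,\;u_x\cos\rho_x),
\]
where $\rho_x\in[0,\pi/2]$ is the \emph{latitude}, $\sigma_x=\pm1$, and $u_x$ is a unit vector in $\mathbb R^{N-1}$. Under the uniform measure on the sphere these are independent, and $\rho_x$ has the law $\nu(ds)\propto\cos^{N-2}s\,ds$. Put
\[
V(s)=1-\cos s,\qquad E(\rho)=\sum_{\langle x,y\rangle}V(\rho_x-\rho_y).
\]
The first proposition says that, up to powers of $\beta$, the latitudes form a gradient field with energy $E$.

\medskip\noindent{\bf Proposition A1} {\it With respect to $\prod_x\nu(d\rho_x)$, the latitudes have a density proportional to $e^{-\beta E(\rho)}w(\rho)$. Here $w$ is continuous and positive, and $w(\rho')\ge\beta^{-Cr}w(\rho)$ whenever $\rho$ and $\rho'$ differ at no more than $r$ sites.}

\medskip
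The second is deterministic. It says that a configuration which crosses a level $h$ on most rings can be flattened near the center at almost no cost.

\medskip\noindent{\bf Proposition A2} {\it There is an absolute constant $C_0\ge2$ with the following property. Let $0<\kappa\le1$, let $k\ge C_0\kappa^{-200}$ be an integer, and let $h\in[0,\pi/2]$, $\rho\in[0,\pi/2]^{\Lambda_k}$ and $D\subset\Lambda_k$. Suppose that each ring $R_i$, $1\le i\le k$, which is disjoint from $D$ contains a site with $\rho\ge h$ and a site with $\rho\le h$. Then there are $1\le j<k$ and a configuration $\rho'$ such that
\begin{itemize}
\item[(a)] $\rho'_y$ lies between $h$ and $\rho_y$ for every $y$, and $\rho'=\rho$ on $R_k$;
\item[(b)] $\rho'=h$ on $\Lambda_j$;
\item[(c)] $E(\rho')\le E(\rho)+\kappa|D\cap\Lambda_j|+\kappa/4$.
\end{itemize}}

\subsection{\large Statement of Main Results}

Throughout,
\begin{equation}\label{param}
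\eps=\beta^{-1/1000},\qquad \kappa=\frac{\eps^2}{2000},\qquad \delta=e^{-\kappa\beta},\qquad k=\lceil C_0\kappa^{-200}\rceil ,
\end{equation}
and $\beta\ge\beta_0$ for a sufficiently large constant $\beta_0=\beta_0(N)$. Our first result is the counterpart of the main theorem of \cite{CLM}.

\begin{theorem}\label{rotator}
Let $N=2$, $b=0$, $\beta\ge\beta_0$, and let $\mu$ be the translation invariant Gibbs state. Let $I$ be any closed arc of length $6\eps$. Then, with probability one, every box is surrounded by a circuit all of whose spins lie in $I$.

In particular, let $2\le q\le\beta^{1/1000}$ and divide the circle into $q$ equal arcs, called species. Then there are infinitely many circuits of each species around the origin. No union of $q-1$ species percolates, or even $\ast$--percolates, although its density is $1-\frac1q$.
\end{theorem}

For general $N$ we define the \emph{belt} and the \emph{caps} by
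\[
\cB=\{x:\rho_x\le2\eps\},\qquad \cC=\{x:\rho_x>2\eps\},
\]
and write $x\sim_\cC y$ if $x$ and $y$ are joined by a $\ast$--path in $\cC$. Such a path may jump freely between the two polar caps of the sphere.

\begin{theorem}\label{caps}
Let $N\ge2$, $0\le b\le1$ and $\beta\ge\beta_0$. In every limit state, for $|x-y|>5k$,
\begin{equation}\label{key}
\mu(x\sim_\cC y)\le\frac1{\sin^2\eps}\sum_{x'\in\Lambda_k(x)}\;\sum_{y'\in\Lambda_k(y)}\mu\big(S^1_{x'}S^1_{y'}\big).
\end{equation}
If $b=0$ and $\mu$ is translation invariant, then $\cC$ has density at least $1-C\eps$ and, with probability one, does not $\ast$--percolate.
\end{theorem}

Finally, both phenomena occur in one state.

\begin{theorem}\label{both}
Let $\beta\ge\beta_0$, and suppose that either
\begin{itemize}
\item[(i)] $N\ge2$, $0<b\le1$ and $\mu$ is a periodic limit state; or
\item[(ii)] $N\ge3$, $b=0$ and $\mu$ is a free limit state.
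\end{itemize}
Then, with probability one, $\cB$ percolates and $\cC$ does not $\ast$--percolate. The density of $\cB$ is at most $C\eps$ in case (ii), and also in case (i) when $b$ is below some $b_0(\beta,N)>0$.

If $N=2$ in case (i), the sites whose spins lie in the single arc of length $6\eps$ centered on the field direction percolate, and the remaining sites do not $\ast$--percolate. The density of the former tends to $3\eps/\pi$ as $b\downarrow0$.
\end{theorem}

\subsection{\large Graphical Representations and Dominations}

Given $\rho$, the signs $\sigma$ form a zero field Ising ferromagnet with couplings $K_{xy}=\beta\sin\rho_x\sin\rho_y$. We call the occupied bonds of its random cluster representation \emph{$\sigma$--bonds}. The following facts are standard \cite{Gr}. Given $\rho$ and the states of all other bonds, a bond with coupling $K$ is vacant with probability at most
\begin{equation}\label{vacant}
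1-\tanh K\le2e^{-2K}.
\end{equation}
Moreover,
\begin{equation}\label{FK}
\langle S^1_xS^1_y\rangle_G=\mathbb E\big[\sin\rho_x\sin\rho_y\,\mathbf 1\{x\text{ and }y\text{ are joined by $\sigma$--bonds}\}\big]\ge0 .
\end{equation}

When $N=2$ the variables $u_x=\pm1$ also form an Ising ferromagnet given $\rho$. Its couplings are $\beta\cos\rho_x\cos\rho_y$, and each $x$ has a coupling $b\cos\rho_x$ to a ghost spin $+1$. Its occupied bonds are called \emph{$u$--bonds}, and Eq.(\ref{vacant}) applies to them as well. The variable $u$ is constant on their clusters and equals $+1$ on the cluster of the ghost.

Now \emph{delete} each site with probability $t$, independently of everything else, and put
\[
O^+(h,t)=\{x\text{ not deleted}:\rho_x>h\},\qquad O^-(h,t)=\{x\text{ not deleted}:\rho_x\le h\}.
\]
With the very small deletion probability $\delta$, these sets are dominated by the random cluster configurations.

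\begin{proposition}\label{dom}
Let $\beta\ge\beta_0$.
\begin{itemize}
\item[(i)] For disjoint sets $X,Y\subset G$,
\[
\mathbb P\big(O^+(\eps,\delta)\text{ contains a $\ast$--path from $X$ to $Y$}\big)\le\frac1{\sin^2\eps}\sum_{x\in X}\sum_{y\in Y}\langle S^1_xS^1_y\rangle_G .
\]
\item[(ii)] If $N=2$, there is a coupling in which every lattice bond with both ends in $O^-(3\eps,\delta)$ is a $u$--bond.
\end{itemize}
\end{proposition}

\begin{proof}
(i) Condition on the set $U=\{x:\rho_x>\eps\}$. Let $y\notin U$ have a neighbor in $U$, and call $y$ \emph{shallow} if $\rho_y<\eps/24$. Given all other latitudes, the density of $\rho_y=s$ on $[0,\eps]$ is proportional to $e^{\beta g(s)}w\cos^{N-2}s$, where $g(s)=\sum_z\cos(s-\rho_z)$ and $z$ runs over the neighbors of $y$. For $0\le s\le\eps/8$,
\[
g'(s)=\sum_z\sin(\rho_z-s)\ge\sin\frac{7\eps}8-\frac{3\eps}8\ge\frac\eps6 .
\]
Compare the interval $[0,\eps/24]$ with its translate by $\eps/12$, using Proposition A1. This shows that $y$ is shallow with conditional probability at most $\delta_1=\beta^Ce^{-\beta\eps^2/72}$. So, given $U$, the shallow sites can be covered by independent \emph{site marks} of probability $\delta_1$.

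Next, given $\rho$, consider the bonds whose two ends have latitude at least $\eps/24$. By Eq.(\ref{vacant}) the vacant ones among them can be covered by independent \emph{bond marks} of probability $\delta_2=2e^{-\beta\eps^2/720}$. We choose these marks independently of $\rho$ and of the site marks. Thus, given $U$, all marks are independent.

Represent each site mark as the event that four independent coins, one for each neighbor and each of bias $\delta_1^{1/4}$, all show heads. Represent each bond mark similarly by two coins of bias $\delta_2^{1/2}$, one for each end. Delete $x$ if one of the (at most eight) coins assigned to it shows heads. These deletions are independent of one another and of $U$. Their probability is at most $4\delta_1^{1/4}+4\delta_2^{1/2}\le\delta$, and we add independent deletions to raise it to $\delta$.

If $x\in U$ is not deleted, then none of its neighbors and none of its bonds is marked. Hence $x$ is joined to all its neighbors by $\sigma$--bonds. Two $\ast$--adjacent sites are neighbors or have a common neighbor. So the ends of a $\ast$--path of undeleted sites of $U$ are joined by $\sigma$--bonds. Both ends have latitude greater than $\eps$, and Eq.(\ref{FK}) gives the claim.

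(ii) Given $\rho$ and all other bonds, a bond whose ends have latitude at most $3\eps$ is vacant with probability at most $2e^{-2\beta\cos^23\eps}\le\delta_2$. Repeat the construction with bond marks only.
\end{proof}

\subsection{\large Proofs of Main Results}

The remaining step is to show that the deletions are paid for by a change of level. Fix a box $B=\Lambda_n$, and let $G$ be large enough to contain a copy of $\Lambda_{n+k+1}$. Let $\cA$ be an increasing family of subsets of $B$. We write $O\in\cA$ to mean $O\cap B\in\cA$, and call the sites of $O$ \emph{open} and the others \emph{closed}. A site $x$ is \emph{pivotal} if $O\cup\{x\}\in\cA$ and $O\setminus\{x\}\notin\cA$. We call $\cA$ \emph{admissible} if, whenever $x$ is pivotal, each ring $R_i(x)$ with $1\le i\le k$ contains both an open and a closed site. We need two examples.

\medskip\noindent{\it Connections.} Let $X,Y\subset B$ be connected sets of diameter at least $2k$, at distance greater than $2k$ from each other. Let $\cA$ be the event that an open path (alternatively, an open $\ast$--path) in $B$ joins $X$ to $Y$.

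If $x$ is pivotal, opening it creates such a path through $x$, which we take self--avoiding. This path leaves $\Lambda_k(x)$, so it supplies an open site on each ring. Suppose that $R_i(x)\cap B$ were entirely open. This set is connected, because $n\ge k$. The part of the path from $X$ to $x$ either meets the ring or starts inside it. In the latter case $X$ itself meets the ring, being connected and too large to fit inside. In both cases $X$ is joined to the ring without using $x$. The same is true of $Y$, which contradicts pivotality.

\medskip\noindent{\it Circuits.} Let $m\ge k$ and $n\ge m+3k$. Let $\cA$ be the event that an open circuit in $\Lambda_n\setminus\Lambda_m$ surrounds $\Lambda_m$.

If $x$ is pivotal, opening it creates such a circuit through $x$. Closing it creates a closed $\ast$--path across the annulus, also through $x$. Both have diameter greater than $2k$, so both meet every ring.

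\begin{proposition}\label{shift}
For $\beta\ge\beta_0$ and every admissible $\cA$,
\[
\mathbb P(\cC\in\cA)\le\mathbb P\big(O^+(\eps,\delta)\in\cA\big),\qquad
\mathbb P(\cB\in\cA)\le\mathbb P\big(O^-(3\eps,\delta)\in\cA\big).
\]
\end{proposition}

\begin{proof}
We treat the two signs together. Let $\Theta(h,t)=\mathbb P(O^\pm(h,t)\in\cA)$ for $h\in[\eps,3\eps]$ and $t\in[0,\delta]$. Let $\Pi_x$ be the probability that $x$ is pivotal, and let $\Delta_x$ be the density at $s=h$ of the measure $\mathbb P(x\text{ pivotal},\,\rho_x\in ds)$. The latitudes have a continuous joint density. Hence $\Theta$ is continuously differentiable, and Russo's formula gives
\begin{equation}\label{russo}
\frac{\partial\Theta}{\partial t}\ge-\sum_{x\in B}\Pi_x,\qquad
\mp\frac{\partial\Theta}{\partial h}=(1-t)\sum_{x\in B}\Delta_x .
\end{equation}
We claim that
\begin{equation}\label{claim}
\Pi_x\le e^{\kappa\beta/2}\Delta_x .
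\end{equation}
Granting this, move along the segment $h=2\eps\mp s\eps$, $t=s\delta$, $0\le s\le1$. Then
\[
\frac{d\Theta}{ds}\ge\big(\eps(1-\delta)-e^{-\kappa\beta/2}\big)\sum_x\Delta_x\ge0
\]
for large $\beta$, which proves the proposition.

To prove Eq.(\ref{claim}), let $Q=\Lambda_k(x)$ and fix the latitudes and deletions outside $Q$. Pivotality of $x$ is then determined by the latitudes $\rho$ in $Q$ and the set $D$ of deleted sites in $Q\setminus\{x\}$. Up to a common normalization, the weight of $(\rho,D)$ relative to $\nu^{\otimes Q}$ is
\[
(1-t)^{|Q|-1-|D|}\,\Phi(\rho,D),\qquad \Phi(\rho,D)=e^{-\beta E(\rho)}w(\rho)\,t^{|D|},
\]
with $0^0=1$. Let $\Phi^*$ be the supremum of $\Phi$ over the pairs for which $x$ is pivotal. These pairs have total weight at most $2^{|Q|}\Phi^*$. We may assume $\Phi^*>0$, and we choose such a pair with $\Phi(\rho,D)\ge\Phi^*/2$.

By admissibility, each ring around $x$ in $Q$ which avoids $D$ has latitudes on both sides of $h$. Proposition A2, centered at $x$, therefore provides $j$ and $\rho'$. Put $D'=D\setminus\Lambda_j(x)$. For each $y\in Q\setminus\{x\}$ choose an open interval $I_y$ of length $1/\beta$, whose closure contains $\rho'_y$, and which lies in one of the two sides $[0,h]$ and $(h,\pi/2]$. The side is chosen as follows.
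\begin{itemize}
\item If $y\notin\Lambda_j(x)$, it is the side containing $\rho_y$. This is possible by (a).
\item If $y\in\Lambda_j(x)$, it is the side on which an undeleted site has the same state, open or closed, as $y$ has in $(\rho,D)$. This is possible by (b).
\end{itemize}

Let $\rho''_x=h$ and $\rho''_y\in I_y$ for $y\ne x$. Apart from $x$, the pair $(\rho'',D')$ has the same open sites as $(\rho,D)$, so $x$ is still pivotal. At most $4|Q|$ bonds meet $Q$, and thus $\beta E(\rho'')\le\beta E(\rho')+8|Q|$. Since $t\le e^{-\kappa\beta}$,
\[
t^{|D'|}\ge e^{\kappa\beta|D\cap\Lambda_j(x)|}\,t^{|D|}.
\]
With (c) and Proposition A1 this gives
\[
\Phi(\rho'',D')\ge\beta^{-C|Q|}e^{-\kappa\beta/4}\,\Phi^* .
\]
Each $\nu(I_y)$ is at least $\beta^{-C}$, and so is the density of $\nu$ at $h$. Integrating over the intervals $I_y$, and then over the variables outside $Q$, we find
\[
\Delta_x\ge\beta^{-C|Q|}e^{-\kappa\beta/4}\,\Pi_x .
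\]
Finally, Eq.(\ref{param}) gives $|Q|\le C\beta^{0.8}$ and $\kappa\beta=\beta^{0.998}/2000$. Hence $\beta^{C|Q|}\le e^{\kappa\beta/4}$ for large $\beta$, and Eq.(\ref{claim}) follows.
\end{proof}

In a Gibbs state a given spin has a given latitude with probability zero. So the probabilities of the local events considered below converge when we pass to a limit state.

\medskip\noindent{\it Proof of Theorem \ref{caps}.}
Apply Proposition \ref{shift} to the $\ast$--connection event with $X=\Lambda_k(x)$ and $Y=\Lambda_k(y)$, and then apply Proposition \ref{dom}(i). Passing to the limit state and letting $B\nearrow\Z^2$ gives Eq.(\ref{key}).

Now let $b=0$ and let $\mu$ be translation invariant. By (F1) each spin is uniformly distributed, so $\cB$ has density $\nu([0,2\eps])\le C\eps$. Applying (F1) to the extremal components of $\mu$ shows that $S_0^1$ has conditional mean zero given the tail field. By backward martingale convergence, $\mu(S^1_0S^1_y)\to0$ as $|y|\to\infty$. Hence $\mu(0\sim_\cC y)\to0$, by Eq.(\ref{key}).

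The set $\cC$ is translation invariant in law and has finite energy. By the Burton--Keane argument \cite{BK} it has at most one infinite $\ast$--cluster. If $\theta$ is the probability that the origin lies in such a cluster, then uniqueness and Jensen's inequality give
\[
\theta^2\le\frac1{|\Lambda_n|^2}\sum_{x,y\in\Lambda_n}\mu(x\sim_\cC y)\longrightarrow0 .
\]
Thus $\theta=0$.\qed

\medskip\noindent{\it Proof of Theorem \ref{rotator}.}
Let $I^\pm$ be the closed arcs of length $6\eps$ centered at $(0,\pm1)$, and let $\cI^\pm=\{x:S_x\in I^\pm\}$. Let $\cA$ be the circuit event. By Propositions \ref{shift} and \ref{dom}(ii), with probability at least $\mathbb P(\cB\in\cA)$ the event $\cA$ is realized by a circuit of $u$--bonds whose sites have latitude at most $3\eps$. Such a circuit lies entirely in $\cI^+$ or entirely in $\cI^-$. By (F2), $\mu$ is the periodic limit state, so
\begin{equation}\label{arcs}
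\mu(\cB\in\cA)\le\mu(\cI^+\in\cA\text{ or }\cI^-\in\cA).
\end{equation}
By Theorem \ref{caps} and duality, the left side tends to one as $n\to\infty$, for each fixed $m$.

For an arc $I$, let $T(I)$ be the event that every box is surrounded by a circuit with all spins in $I$. We have shown that $\mu(T(I^+)\cup T(I^-))=1$. These are tail events and $\mu$ is extremal, so one of the two has probability one. By (F1), $\mu(T(I))=1$ for every closed arc of length $6\eps$.

If $q\le1/\eps$, each species contains such an arc. Its circuits block every infinite $\ast$--path of the other species. By (F1) each species has density $1/q$.\qed

\medskip\noindent{\it Proof of Theorem \ref{both}.}
Let $\tau(y)=\sup_x\mu(x\sim_\cC x+y)$. We first show that
\begin{equation}\label{sum}
\sum_y\tau(y)<\infty .
\end{equation}
In case (ii) this follows from Eq.(\ref{key}) and (F3), since $\langle S^1_xS^1_y\rangle_G=N^{-1}\langle S_x\cdot S_y\rangle_G$. In case (i), rotate all spins on the torus in the $(1,N)$--plane in the integral $\int S_0^1e^{-H}$, and differentiate with respect to the angle. This gives the Ward identity
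\[
b\sum_y\langle S^1_0S^1_y\rangle_G=\langle S^N_0\rangle_G\le1 .
\]
The terms are non--negative, so $\sum_y\mu(S^1_0S^1_y)\le1/b$ by Fatou's lemma. Now Eq.(\ref{key}) gives Eq.(\ref{sum}).

In particular, all $\ast$--clusters of $\cC$ are finite. A $\ast$--circuit which surrounds the origin and passes through $(j,0)$ must meet the ring of radius $j$ about $(j,0)$. The probability that $\cC$ contains such a $\ast$--circuit is therefore at most $\sum_{|y|=j}\tau(y)$. By the Borel--Cantelli lemma, almost surely some box is surrounded by no $\ast$--circuit of $\cC$. By duality, $\cB$ percolates.

In case (ii) each spin is uniformly distributed, so $\cB$ has density $\nu([0,2\eps])$. In case (i), every limit point of the states as $b\downarrow0$ is a Gibbs state with $b=0$. By (F1) the law of a single spin tends to the uniform law. This proves all the statements about densities.

It remains to treat the single arc when $N=2$ and $b>0$. Let $\cA$ be either the circuit event or the event that an open path in $\Lambda_n$ joins $\Lambda_m$ to $R_n$, with $m\ge k$ and $n\ge m+3k$. Put $\ell=m$ in the first case and $\ell=n-m$ in the second. As before, with probability at least $\mathbb P(\cB\in\cA)$ the event $\cA$ is realized by a circuit or path of $u$--bonds whose sites have latitude at most $3\eps$. Choose one as a function of $\rho$ and the lattice bonds. It has at least $\ell$ sites, and each has coupling at least $b/2$ to the ghost. If any of these ghost bonds is occupied, the whole circuit or path lies in $\cI^+$. By Eq.(\ref{vacant}),
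\[
\mu(\cB\in\cA)\le\mu(\cI^+\in\cA)+\big(1-\tanh(b/2)\big)^\ell .
\]
For both events the left side tends to one as first $n\to\infty$ and then $m\to\infty$. Hence, almost surely, $\cI^+$ percolates and contains a circuit around every box.\qed

\section{\large Discussion}

The circuits of \cite{CLM} appear at a critical point, because there neither the random cluster configuration nor its dual percolates. In the present models, continuous symmetry rules out long range order at every temperature, and this is why no tuning is needed. The new point is that jumps over the belt cannot change the picture. Their probability is exponentially small in $\beta\eps^2$, while a pivotal site can be brought to the edge of the belt at a much smaller cost. That step, Proposition A2, is specific to two dimensions.

We have not tried to optimize the exponent $1/1000$, but a power of $\beta$ is the correct form of the bound. For the rotator, the conditional density of a spin given all the others is at most $C\sqrt\beta$. So the sites outside an arc of length $c/\sqrt\beta$, with $c$ small, dominate a supercritical product measure. Theorem \ref{rotator} is therefore false for every exponent greater than $1/2$. We expect $1/2$ to be the right value, but have not proved it.

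Theorem \ref{both}(ii) shows that, for the standard interaction, belts of arbitrarily small width percolate in the Heisenberg model once the temperature is low enough. This is contrary to the picture proposed in \cite{PS1,PS2}. We make no claim about uniqueness of the limit states for $N\ge3$. Nor do our methods bear on the continuity of the magnetization in the disordered Potts model, the other problem discussed in \cite{CLM}.

\section{\large Appendix}

\noindent{\it Proof of Proposition A1.}
For a finite graph with couplings $K_e\ge0$, and $r\ge1$, let
\[
W_r(K)=\int\exp\Big(\sum_{e=\langle x,y\rangle}K_e(v_x\cdot v_y-1)\Big)\prod_xdv_x ,
\]
where $dv$ is the uniform probability measure on the unit sphere of $\mathbb R^r$. We have
\[
S_x\cdot S_y=\cos(\rho_x-\rho_y)+\sin\rho_x\sin\rho_y\,(\sigma_x\sigma_y-1)+\cos\rho_x\cos\rho_y\,(u_x\cdot u_y-1).
\]
Integrating over $\sigma$ and $u$ gives a density of the stated form, with
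\[
w(\rho)=e^{b\sum_x\cos\rho_x}\,W_1(K)\,W_{N-1}(K').
\]
Here $K_{xy}=\beta\sin\rho_x\sin\rho_y$ on $G$. The couplings $K'$ live on $G$ together with a ghost vertex. They equal $\beta\cos\rho_x\cos\rho_y$ on lattice bonds and $b\cos\rho_x$ on ghost bonds. By symmetry, fixing the ghost spin is the same as integrating over it.

A change of one latitude affects at most nine couplings, all of which stay in $[0,\beta]$. Also, $W_r$ is decreasing in each coupling. So it suffices to show, for each bond $e=\langle x,y\rangle$ and $r\le N$, that
\begin{equation}\label{ratio}
W_r|_{K_e=\beta}\ge\beta^{-C}\,W_r|_{K_e=0}.
\end{equation}

Set $K_e=0$, and let $Z(v,v')$ be the integral with $v_x=v$ and $v_y=v'$ held fixed. By symmetry it depends only on $v\cdot v'$. It is a non--decreasing function of $v\cdot v'$, by the following reflection argument, which is known; see \cite{CAP}. Suppose that $v\cdot v'>v\cdot v''$, and let $\hat n$ be the unit vector along $v'-v''$. Then $v\cdot\hat n>0$, $v'\cdot\hat n>0$, and $v''$ is the mirror image of $v'$ in the hyperplane $\hat n^\perp$. Fix each spin up to this reflection. The signs of the $v_z\cdot\hat n$ then form an Ising ferromagnet. By the first Griffiths inequality, its partition function with signs $(+,+)$ at $(x,y)$ is at least that with signs $(+,-)$. Integrating gives $Z(v,v')\ge Z(v,v'')$.

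Chebyshev's inequality for two increasing functions of $v\cdot v'$ now yields
\[
W_r|_{K_e=\beta}=\iint Z(v,v')\,e^{\beta(v\cdot v'-1)}\,dv\,dv'\ge W_r|_{K_e=0}\iint e^{\beta(v\cdot v'-1)}\,dv\,dv' .
\]
Restricting the last integral to $v\cdot v'\ge1-1/\beta$ shows that it is at least $\beta^{-C}$. This proves Eq.(\ref{ratio}).\qed

\medskip\noindent{\it Proof of Proposition A2.}
The argument is a discrete form of Widman's hole--filling method \cite{Wid}. We use the bounds $4s^2/\pi^2\le V(s)\le s^2/2$ for $|s|\le\pi/2$. Let $E_j$ be the energy of $\rho$ on the bonds with both ends in $\Lambda_j$, and put
\[
F_j=E_j+\kappa|D\cap\Lambda_j|+\kappa/4,\qquad M_m=\max_{y\in R_m}|\rho_y-h| .
\]

Consider integers $j\ge1$ and $m$ with $2j<m\le3j\le k$. For $y\in\Lambda_m$ define
\[
\varphi_y=M_m\frac{(|y|-j)_+}{m-j},\qquad \rho'_y=\operatorname{median}(h-\varphi_y,\;\rho_y,\;h+\varphi_y),
\]
and let $\rho'=\rho$ elsewhere. Then $\rho'=\rho$ on $R_m$, and (a) and (b) hold. On each bond $\langle y,z\rangle$ of $\Lambda_m$,
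\[
|\rho'_y-\rho'_z|\le\max\{|\rho_y-\rho_z|,\,|\varphi_y-\varphi_z|\}.
\]
The function $\varphi$ changes only across the $4(m^2-j^2)$ bonds which join consecutive rings between $R_j$ and $R_m$. Furthermore $\rho'$ has no energy in $\Lambda_j$. Hence
\[
E(\rho')-E(\rho)\le2M_m^2\,\frac{m+j}{m-j}-E_j\le6M_m^2-E_j .
\]
Thus (c) holds as soon as $6M_m^2\le F_j$.

Suppose, for a contradiction, that
\begin{equation}\label{fail}
F_j<6M_m^2\qquad\text{whenever }2j<m\le3j\le k .
\end{equation}
Since $M_m\le\pi/2$, we then have $F_j<15$ for all $j\le k/3$.

Let $j_0=\lceil30/\kappa\rceil$ and $j_0\le j\le k/9$. As $F_{3j}<15$, the box $\Lambda_{3j}$ contains fewer than $15/\kappa\le j/2$ sites of $D$. So at least $j/2$ of the rings $R_m$ with $2j<m\le3j$ avoid $D$. For one of these, the energy $e_m$ of the bonds along the ring satisfies $e_m\le2(E_{3j}-E_j)/j$.

This ring is a cycle of $8m$ bonds on which $\rho-h$ takes a non--negative and a non--positive value. So $M_m$ is at most half the total variation of $\rho$ around it. By the Cauchy--Schwarz inequality,
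\[
M_m^2\le\frac14\cdot8m\cdot\frac{\pi^2}4\,e_m\le15\,j\,e_m\le30\,(F_{3j}-F_j).
\]
Together with Eq.(\ref{fail}) this gives
\[
F_{3j}\ge\frac{181}{180}\,F_j\qquad(j_0\le j\le k/9).
\]

Let $\ell$ be the least integer with $(181/180)^\ell\ge60/\kappa$. Since $(181/180)^{199}>3$, we have $3^{\ell+1}j_0\le C_0\kappa^{-200}\le k$ with $C_0=279\cdot60^{199}$. Starting from $F_{j_0}\ge\kappa/4$ and iterating $\ell$ times, we obtain $F_j\ge15$ for $j=3^\ell j_0\le k/3$. This is the required contradiction.\qed

\end{document}
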